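# Correcting, Criticizing, and Second-Guessing: Short Proofs of Calibeating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster and Hart showed that any forecaster with finitely many forecasts can be "calibeaten" online: its Brier score can be improved by its calibration score. They showed further that this can be done by a calibrated, almost deterministic procedure, by a deterministic continuously calibrated procedure, and against several forecasters at once. We give short, self-contained proofs of all these statements, with the original constants. The basic bound is read off the Brier decomposition. Calibration with local randomization follows from the two best-reply conditions of a one-shot Nash equilibrium. Continuous calibration follows from exponential weights and a fixed point, and now comes with a calibeating error of order $\log t/t$.

## 1 Introduction

A weather forecaster announces a chance of rain every morning. Sort the days into bins according to the announcement. Her mean squared error, the *Brier score* $\mathcal B$, has two parts. The *calibration score* $\mathcal K$ is the part that would disappear if each announcement were replaced, in hindsight, by the frequency of rain in its bin. The *refinement score* $\mathcal R=\mathcal B-\mathcal K$ is what would remain. To *calibeat* her is to get down to $\mathcal R$ without hindsight. The main result of Foster and Hart (2023), henceforth FH, is

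> *Result: Calibeating can be guaranteed online, and by forecasts that are themselves calibrated.*

Their basic procedure forecasts the past frequency of rain in the current bin. To see why it works, imagine keeping a record of our forecasts, and correcting it every evening so that each bin is labeled by its current average. Figure 1 follows one bin.

| Day | 1 | 2 | 3 | 4 | Total squared error |
|---|---|---|---|---|---|
| Rain | 1 | 0 | 0 | 1 | |
| Record after day 3 | 1/3 | 1/3 | 1/3 | | 6/9 |
| Day 4 entered | 1/3 | 1/3 | 1/3 | 1/3 | 10/9 |
| Record corrected | 1/2 | 1/2 | 1/2 | 1/2 | 9/9 |

*Figure 1: The fourth day costs 4/9, and hindsight recovers one fourth of it.*

The errors of the first three days cancel, so the bin is miscalibrated only by the error of the last day. In general, hindsight recovers exactly $1/n$ of the loss on the $n$th day of a bin. Summing the harmonic series gives the basic bound (Theorem 1 in Section 3, which is FH's Theorem 3). The identity behind this is the variance update of Welford (1962), on which FH's proof also rests. That proof was already short, and here we only shorten it further: we need no separate computation of the update, and no online variance or online refinement score.

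The rest of the result has had much longer proofs, which leads to the

> *Question: How much more is needed to make the calibeating forecasts calibrated?*

For calibration in the sense of Foster and Vohra (1998), FH appeal to two "outgoing" theorems of Foster and Hart (2021): a minimax theorem, and a separate fixed point theorem that makes the randomization local. We replace both by one game between the forecaster and a critic. The game is not zero-sum. One equilibrium condition gives the required inequality, and the other gives locality (Lemma 2 and Theorem 3 in Section 4; FH's Theorems 4 and 5).

For continuous calibration, FH's corrected proof uses a weighted variance update, two notions of refinement for fractional bins, a comparison of the two on local binnings, and a special mixture of infinitely many binnings. We use none of these. Instead we aggregate the basic procedure with experts who propose continuous corrections to our own forecast (Theorem 5 in Section 5; FH's Theorem 6). This also yields the optimal order $\log t/t$ for the calibeating error, where FH state $o(1)$. Several forecasters are treated in Section 6 (FH's Theorem 7).

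Later work has mainly widened the class of scoring rules or improved the rates. Chen, Huang, Jordan, and Luo (2026) reduce calibeating to known regret bounds, and add calibration through the construction of Blum and Mansour (2007) and a further two-expert algorithm. Fichtl, Guzmán, and Mehta (2026) and Foster and Hart (2026) extend the variance argument to proper scoring rules; the latter again use local binnings for continuous calibration. Hu, Tian, and Yang (2026) obtain better simultaneous rates for binary outcomes. For the quadratic score, their rate for calibration with calibeating follows from our lemmas in a few lines (Proposition 7). The sources of the ideas we borrow are given after each proof.

In sum, the calibeating theorems follow from three short arguments. Beyond elementary convexity, the only outside results used are the theorems of Brouwer and Arzelà–Ascoli.

## 2 The Setup

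Forecasts lie in a compact convex set $C\subset\mathbb R^m$ of diameter $\gamma>0$, and actions lie in a set $A\subseteq C$. A finite set $D\subset C$ is a *$\delta$-grid* if $\operatorname{dist}(x,D)<\delta$ for every $x\in C$. We write $\Delta(D)$ for the probability distributions on $D$.

In period $t=1,2,\dots$ a reference forecast $b_t$ from a finite set $B$ is announced. We then choose $c_t\in C$, possibly at random, and the action $a_t\in A$ is revealed.

### 2.1 The Scores

A sequence $\mathbf u=(u_s)$ with values in any set sorts the periods into *bins* $\{s\le t:u_s=u\}$. Let $\bar a^{\mathbf u}_t(u)$ be the average action in the $u$-bin at time $t$, and an arbitrary point of $C$ if that bin is empty. For a sequence $\mathbf c$ in $C$ put

$$
\mathcal B_t^{\mathbf c}:=\frac1t\sum_{s\le t}\|a_s-c_s\|^2,\qquad
\mathcal R_t^{\mathbf u}:=\frac1t\sum_{s\le t}\|a_s-\bar a_t^{\mathbf u}(u_s)\|^2,\qquad
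\mathcal K_t^{\mathbf c}:=\frac1t\sum_{s\le t}\|\bar a_t^{\mathbf c}(c_s)-c_s\|^2 .
$$

If $S$ is a set of $n$ periods with average action $\bar a$, then for every $y$

$$
\sum_{s\in S}\|a_s-y\|^2=\sum_{s\in S}\|a_s-\bar a\|^2+\frac1n\Big\|\sum_{s\in S}(a_s-y)\Big\|^2, \tag{1}
$$

because the vectors $a_s-\bar a$ sum to zero. This is the Brier decomposition for one bin. Summing it over bins gives

$$
\mathcal B_t^{\mathbf c}=\mathcal R_t^{\mathbf c}+\mathcal K_t^{\mathbf c}
\qquad\text{and}\qquad
\mathcal R_t^{\mathbf u,\mathbf v}\le\mathcal R_t^{\mathbf u}, \tag{2}
$$

where $\mathcal R^{\mathbf u,\mathbf v}$ refers to the sequence of pairs $(u_s,v_s)$. For the equality, take $y$ to be the forecast that defines the bin. For the inequality, apply (1) to each $(u,v)$-bin with $y=\bar a_t^{\mathbf u}(u)$.

### 2.2 The Guarantees

The definitions are those of FH. Suprema are over all sequences $\mathbf a$ and $\mathbf b$, and expectations are over our own randomizations. A procedure is:

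- *$(\delta,B)$-calibeating* if $\limsup_t\sup\mathbb E[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b}]\le\delta^2$, and *$B$-calibeating* if this holds with $\delta=0$;
- *$\delta$-calibrated* if $\limsup_t\sup\mathbb E[\mathcal K_t^{\mathbf c}]\le\delta^2$;
- *$\delta$-almost deterministic* if each of its randomizations is supported in a ball of radius $\delta$.

A *continuous binning* $\Pi=(w_i)_{i\in I}$ is a finite or countable family of continuous functions $w_i:B\times C\to[0,1]$ that sum to $1$ (the set $B$ is discrete). At time $t$ the weight of bin $i$, its average error, and the resulting score are

$$
n^i:=\sum_{s\le t}w_i(b_s,c_s),\qquad
e^i:=\frac1{n^i}\sum_{s\le t}w_i(b_s,c_s)(a_s-c_s),\qquad
\mathcal K_t^\Pi:=\sum_{i\in I}\frac{n^i}{t}\|e^i\|^2,
$$

with $e^i:=0$ when $n^i=0$. A deterministic procedure is *continuously calibrated* if $\sup\mathcal K_t^\Pi\to0$ for every continuous binning whose weights depend on $c$ only. We will obtain this for weights that depend on $b$ as well.

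## 3 Calibeating by Correcting the Record

**Theorem 1.** *The deterministic procedure $c_t=\bar a^{\mathbf b}_{t-1}(b_t)$ is $B$-calibeating. Specifically, for all $t$, $\mathbf a$, and $\mathbf b$,*

$$
0\le\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b}\le\gamma^2|B|\,\frac{\ln t+1}{t}.
$$

**Proof.** Let $n_t$ be the size of the $b_t$-bin at the end of period $t$, and apply (1) to this bin with $y=c_t$. Since $c_t$ is the average of the bin's earlier actions (if there are any), their errors $a_s-c_t$ sum to zero, and their squared errors sum to the bin's share of $(t-1)\mathcal R^{\mathbf b}_{t-1}$. No other bin has changed, so

$$
(t-1)\mathcal R^{\mathbf b}_{t-1}+\|a_t-c_t\|^2=t\,\mathcal R^{\mathbf b}_t+\frac{\|a_t-c_t\|^2}{n_t}.
$$

Summing over periods gives $t(\mathcal B^{\mathbf c}_t-\mathcal R^{\mathbf b}_t)=\sum_{s\le t}\|a_s-c_s\|^2/n_s$. Each bin contributes to this sum between $0$ and $\gamma^2(1+\frac12+\dots+\frac1t)\le\gamma^2(\ln t+1)$. $\square$

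**Remarks.** *(a)* The bound holds for every pair of sequences. It therefore applies, realization by realization, when the bins depend on our own random forecasts. We will use it in this way below.

*(b)* The procedure is "follow the leader" in each bin, and comparing consecutive hindsight forecasts is the standard way to analyze that rule (Cesa-Bianchi and Lugosi 2006, Section 3.2). Using the equality (1), rather than only the optimality of the average, is what gives FH's constant.

## 4 Calibration from a Nash Equilibrium

Suppose that a critic announces, for each possible forecast $d$, a replacement $g(d)$. We want to choose $d$ so that the replacement does not help, whatever the action turns out to be.

**Lemma 2.** *Let $D$ be a $\delta$-grid of $C$ and let $g:D\to C$ be any function. There is a distribution $\eta\in\Delta(D)$, supported in a ball of radius $\delta$, such that*

$$
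F(\eta,a):=\mathbb E_{d\sim\eta}\big[\|a-d\|^2-\|a-g(d)\|^2\big]\le\delta^2\qquad\text{for all }a\in C .
$$

**Proof.** Consider the following game. The forecaster chooses $\eta\in\Delta(D)$ and receives $-\mathbb E_{d\sim\eta}\|x-d\|^2$. The critic chooses $x\in C$ and receives $F(\eta,x)$. The terms $\|x\|^2$ cancel in $F$, so each payoff is affine in the player's own strategy. Hence there is a Nash equilibrium $(\eta,x)$ (see Remark (a)).

Since the forecaster is best-replying, $\eta$ is supported on the grid points nearest to $x$, and these are within $\delta$ of $x$. Since the critic is best-replying, every $a\in C$ satisfies

$$
F(\eta,a)\le F(\eta,x)\le\mathbb E_{d\sim\eta}\|x-d\|^2\le\delta^2 .\qquad\square
$$

**Theorem 3.** *Let $D$ be a $\delta$-grid of $C$. There is a $\delta$-almost deterministic procedure with forecasts in $D$ that is $(\delta,B)$-calibeating and $\delta$-calibrated. Specifically, for all $t$, $\mathbf a$, and $\mathbf b$,*

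$$
\mathbb E\big[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b,\mathbf c}\big]\le\delta^2+\gamma^2|B|\,|D|\,\frac{\ln t+1}{t},
$$

*and the same bound holds for $\mathbb E[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b}]$ and for $\mathbb E[\mathcal K_t^{\mathbf c}]$.*

**Proof.** In period $t$, draw $c_t$ from the distribution given by Lemma 2 for $g_t(d):=\bar a_{t-1}^{\mathbf b,\mathbf c}(b_t,d)$, and put $y_t:=g_t(c_t)$. The lemma, applied in each period conditionally on the past, gives $\mathbb E[\mathcal B_t^{\mathbf c}-\mathcal B_t^{\mathbf y}]\le\delta^2$.

Now $\mathbf y$ is the forecast of Theorem 1 for the reference sequence $(b_t,c_t)\in B\times D$. Therefore $\mathcal B_t^{\mathbf y}-\mathcal R_t^{\mathbf b,\mathbf c}\le\gamma^2|B||D|(\ln t+1)/t$. Adding the two inequalities gives the first bound, and (2) gives the other two. $\square$

When $|B|=1$ this is the calibration theorem, in the form of FH's Theorem 4.

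**Remarks.** *(a)* Existence of the equilibrium is classical (Nash 1950; Glicksberg 1952), and here it is immediate from Brouwer's theorem. Let each player add to his strategy $z$ the gradient $v$ of his own payoff, and project the result back onto his strategy set. This defines a continuous self-map of $\Delta(D)\times C$. At a fixed point, $v\cdot(z'-z)\le0$ for every alternative strategy $z'$. For an affine payoff this says that $z$ is a best reply.

*(b)* The joint binning and the inequality of Lemma 2 are FH's (see their Theorem 10). Their Appendix A.4 also considers the zero-sum game with payoff $F$, which gives the inequality but not locality. Our change is to let the forecaster minimize her own squared error instead of $F$; we have not seen this argument elsewhere. Almost deterministic calibration goes back to Foster (1999) and Kakade and Foster (2004).

*(c)* If locality is not required, any $\eta$ that satisfies the inequality will do. When $C$ is a polytope, finding one is a linear program.

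## 5 Continuous Calibration from Second-Guessing

We start with the standard bound for exponential weights (Vovk 1990; this form is due to Kivinen and Warmuth 1999). Take finitely or countably many sequences $\mathbf y^k$ in $C$, called *experts*, with prior weights $\pi_k>0$ that sum to $1$. Put

$$
W_t:=\sum_k\pi_k\,e^{-t\mathcal B_t^{\mathbf y^k}/2\gamma^2},\qquad
p_t^k:=\frac{\pi_k\,e^{-(t-1)\mathcal B_{t-1}^{\mathbf y^k}/2\gamma^2}}{W_{t-1}},\qquad
\bar y_t:=\sum_kp_t^k\,y_t^k ,
$$

with $W_0=1$ and $p_1^k=\pi_k$. The weights $p_t^k$ sum to $1$ and depend only on the periods before $t$.

**Lemma 4.** *For all $t$ and $k$, $\ \mathcal B_t^{\bar{\mathbf y}}\le\mathcal B_t^{\mathbf y^k}+2\gamma^2\ln(1/\pi_k)/t$.*

**Proof.** The function $y\mapsto e^{-\|a_t-y\|^2/2\gamma^2}$ is concave on $C$, since its Hessian is a positive multiple of $(a_t-y)(a_t-y)^\top-\gamma^2\mathrm{Id}$. Jensen's inequality gives $W_t/W_{t-1}\le e^{-\|a_t-\bar y_t\|^2/2\gamma^2}$. Hence

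$$
\pi_k\,e^{-t\mathcal B_t^{\mathbf y^k}/2\gamma^2}\le W_t\le e^{-t\mathcal B_t^{\bar{\mathbf y}}/2\gamma^2}.
$$

Take logarithms. $\square$

Nothing in the lemma prevents an expert's forecast from depending on ours.

**Theorem 5.** *There is a deterministic procedure that is $B$-calibeating and continuously calibrated. Specifically, for all $t$, $\mathbf a$, and $\mathbf b$,*

$$
\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b}\le\gamma^2\,\frac{|B|(\ln t+1)+2}{t},
$$

*and $\sup_{\mathbf a,\mathbf b}\mathcal K_t^\Pi\to0$ for every continuous binning $\Pi$.*

**Proof.** The space of continuous maps $B\times C\to C$ is separable in the uniform distance; let $g_1,g_2,\dots$ be dense in it. Expert $0$ forecasts $y_t^0:=\bar a^{\mathbf b}_{t-1}(b_t)$, and expert $k\ge1$ forecasts $y_t^k:=g_k(b_t,c_t)$. Put $\pi_k:=2^{-k-1}$. The map

$$
c\longmapsto p_t^0y_t^0+\sum_{k\ge1}p_t^k\,g_k(b_t,c)
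$$

sends $C$ continuously into itself. By Brouwer's theorem it has a fixed point, which we take as $c_t$. Then $c_t=\bar y_t$, and Lemma 4 gives

$$
\mathcal B_t^{\mathbf c}\le\mathcal B_t^{\mathbf y^k}+\frac{2\gamma^2(k+1)}{t}\qquad\text{for all }k\ge0. \tag{3}
$$

The case $k=0$, together with Theorem 1, is the calibeating bound.

Next fix $\Pi$. For any family $e=(e^i)_{i\in I}$ of vectors of norm at most $\gamma$, define the correction

$$
g_e(b,c):=P\Big(c+\sum_iw_i(b,c)\,e^i\Big),
$$

where $P$ is the nearest-point projection onto $C$. Since $P$ is nonexpansive and $\|\cdot\|^2$ is convex, every $a\in C$ satisfies $\|a-g_e(b,c)\|^2\le\sum_iw_i(b,c)\|a-c-e^i\|^2$. Take the $e^i$ to be the average errors of the bins at time $t$. Averaging over periods and expanding the squares gives

$$
\frac1t\sum_{s\le t}\|a_s-g_e(b_s,c_s)\|^2\le\mathcal B_t^{\mathbf c}-\mathcal K_t^\Pi. \tag{4}
$$

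It remains to replace $g_e$ by one of finitely many experts. The maps $g_e$ are equicontinuous, because

$$
\|g_e(b,c)-g_e(b,c')\|\le\|c-c'\|+2\gamma\sum_i\big[w_i(b,c)-w_i(b,c')\big]_+ ,
$$

and the sum tends to $0$ as $c'\to c$ by dominated convergence. By the Arzelà–Ascoli theorem they form a totally bounded set. So for each $\varepsilon>0$ there is $M$, depending only on $\Pi$ and $\varepsilon$, such that every $g_e$ is within $\varepsilon$ of some $g_k$ with $k\le M$. Moving forecasts within $C$ by at most $\varepsilon$ changes a Brier score by at most $2\gamma\varepsilon$. Thus (3) and (4) give

$$
\mathcal K_t^\Pi\le2\gamma\varepsilon+\frac{2\gamma^2(M+1)}{t}\qquad\text{for all }\mathbf a\text{ and }\mathbf b .
$$

Let $t\to\infty$, and then $\varepsilon\to0$. $\square$

**Remarks.** *(a)* The weights $\mathbf 1_{\{b=b'\}}w_i(c)$, indexed by $(b',i)$, give the joint binnings of FH's Theorem 12. One procedure therefore meets that theorem's guarantees for all $\Pi$ at once, and no special binning has to be constructed. The order $\log t/t$ cannot be improved even without calibration (FH, Proposition 8).

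*(b)* Experts who react continuously to the forecast are the "second-guessing experts" of Vovk (2007). Combining exponential weights with a fixed point to handle them is due to Chernov, Kalnishkan, Zhdanov, and Vovk (2010). Dense families of continuous tests or deviations appear in Kakade and Foster (2004) and in Stoltz and Lugosi (2007). The correction $c+\sum_iw_i(c)e^i$ appears in FH's own proof. What we add is the observation that one extra expert makes such a procedure calibeat, so that no refinement score for fractional bins is needed.

## 6 Several Forecasters

Now let $N$ reference sequences $\mathbf b^1,\dots,\mathbf b^N$ be announced, with values in finite sets $B^1,\dots,B^N$.

**Theorem 6.** *Run the procedure of Theorem 1, 3, or 5 on $\mathbf b=(\mathbf b^1,\dots,\mathbf b^N)$, with $B=\prod_nB^n$. Then its upper bound holds with $\mathcal R_t^{\mathbf b^n}$ in place of $\mathcal R_t^{\mathbf b}$ for every $n$, and its other properties are unchanged.*

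**Proof.** By (2), $\mathcal R_t^{\mathbf b}\le\mathcal R_t^{\mathbf b^n}$. $\square$

This completes the proofs of FH's Theorems 3–7. Using Lemmas 2 and 4 together also removes the products from the error terms.

**Proposition 7.** *Let $D$ be a $\delta$-grid of $C$. There is a $\delta$-almost deterministic procedure with forecasts in $D$ such that, for all $t$, all $n$, and all sequences,*

$$
\mathbb E\big[\mathcal B_t^{\mathbf c}-\mathcal R_t^{\mathbf b^n}\big]\le\delta^2+\gamma^2\,\frac{|B^n|(\ln t+1)+2\ln(N+1)}{t},
$$

$$
\mathbb E\big[\mathcal K_t^{\mathbf c}\big]\le\delta^2+\gamma^2\,\frac{|D|(\ln t+1)+2\ln(N+1)}{t}.
$$

**Proof.** Give equal prior weights to the experts $y_t^0:=\bar a_{t-1}^{\mathbf c}(c_t)$ and $y_t^n:=\bar a_{t-1}^{\mathbf b^n}(b_t^n)$ for $n=1,\dots,N$. Draw $c_t$ by Lemma 2, applied to

$$
g_t(d):=p_t^0\,\bar a_{t-1}^{\mathbf c}(d)+\sum_{n=1}^Np_t^n\,y_t^n .
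$$

Then $g_t(c_t)=\bar y_t$, so $\mathbb E[\mathcal B_t^{\mathbf c}-\mathcal B_t^{\bar{\mathbf y}}]\le\delta^2$. Lemma 4 compares $\mathcal B_t^{\bar{\mathbf y}}$ with the score of each expert. Theorem 1 compares $\mathcal B_t^{\mathbf y^n}$ with $\mathcal R_t^{\mathbf b^n}$, and $\mathcal B_t^{\mathbf y^0}$ with $\mathcal R_t^{\mathbf c}=\mathcal B_t^{\mathbf c}-\mathcal K_t^{\mathbf c}$. Adding the three inequalities gives the two bounds. $\square$

**Remarks.** *(a)* Aggregating separately calibeaten forecasters is suggested in FH's Appendix A.8 and carried out by Chen et al. (2026).

*(b)* Let $C=[0,1]$, let $N$ be fixed, and let $|D|$ and $|B^n|$ be of order $1/\delta$. Then both bounds are $O(\delta^2)$ after on the order of $\delta^{-3}\log(1/\delta)$ periods. Up to logarithmic factors, this simultaneous rate was first obtained by Hu, Tian, and Yang (2026), who also combine exponential weights with a one-step game. Their result covers Lipschitz proper scoring rules for binary outcomes. Proposition 7 covers only the quadratic score, but holds in any dimension and with local randomization.
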